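\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{example}{Example}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal O}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\Ort{\operatorname{O}}
\def\Sp{\operatorname{Sp}}
\def\Spin{\operatorname{Spin}}
\newcommand{\df}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Irrational homogeneous symplectic manifolds]
{Irrational homogeneous symplectic manifolds
of $\operatorname{SO}(N,\mathbb C)$
and non-existence of birational Darboux coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
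The homogeneous symplectic manifolds of a complex semisimple group are the finite
coverings of its coadjoint orbits. The orbits are known to be rational, and those
of $\GL(N,\CC)$ have birational Darboux coordinates.

We prove that for every sufficiently large $N$ the simple group $\SO(N,\CC)$ has a
homogeneous symplectic manifold that is not retract rational. It has no birational
Darboux coordinates, and neither has its product with any symplectic manifold.
Infinitely many stable birational classes occur in this way. For the special
linear and symplectic groups all homogeneous symplectic manifolds are stably
rational.

The same construction gives an elementary abelian $2$-subgroup of $\Spin(N,\CC)$
such that the quotients by it of the group and of the flag variety are not retract
rational.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Kirillov, Kostant and Souriau found all phase spaces on which a semisimple group
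acts transitively. They are the coadjoint orbits and {\em their coverings}, see
\cite{Ko}. For a complex group the coverings are finite, so all these phase spaces
are algebraic. One may then ask for canonical coordinates that are rational
functions and that determine the point rationally.

Let us look at the smallest covering. The non-zero nilpotent $2\times2$ matrices
have the birational Darboux coordinates
$$
\begin{pmatrix}-pq&p\\-pq^2&pq\end{pmatrix},\qquad \omega=dp\wedge dq .
$$
The double covering is obtained by extracting the root $s=\sqrt p$. Since
$\omega=ds\wedge d(2sq)$, it has birational Darboux coordinates too.

Something new happens for the orthogonal groups. The nilpotent orbit of $\SO(9)$
with Jordan blocks $5,3,1$ has a covering given by two roots $\sqrt a,\sqrt b$.
The functions $a,b$ are tied by a condition: the conic $aX^2+bY^2=Z^2$ has a point
over the function field of the orbit. So they cannot both be members of a
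birational coordinate system. With more blocks the conic is replaced by a
quadratic form of larger dimension.

\medskip

In this article we show that such a condition can destroy rationality itself. The
main result, Theorem~\ref{main}, contains the following statement.

\smallskip
{\em For every $N\ge 2^{508}$ some nilpotent coadjoint orbit of $\SO(N,\CC)$ has a
finite unramified abelian covering that is not retract rational.}
\smallskip

The same proof gives an elementary abelian $2$-group $A$ for which $\Spin(N)/A$,
the quotient of the flag variety by $A$, and the quotient of a regular semisimple
orbit by $A$ are not retract rational. In the opposite direction,
Theorem~\ref{positive} shows that for $\SL(N)$, $\Sp(2N)$ and their products all
coverings of all orbits are stably rational.

\medskip

Let us recall what was known. Babich \cite{Ba} constructed birational Darboux
coordinates on all coadjoint orbits of $\GL(N,\CC)$, and that paper is the
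starting point of the present one. Popov \cite{Po} proved that every adjoint orbit
of every connected reductive group is rational. He deduced the rationality of all
{\em affine} homogeneous Hamiltonian varieties of semisimple groups. Our theorem
shows that neither result extends to all homogeneous symplectic manifolds of
simple groups. Chin and Zhang \cite{CZ} proved that $G/H$ is rational when $H$ is
connected and solvable. The example $\Spin(N)/A$ shows that this fails for finite
abelian $H$, even when $G$ is simple and simply connected.

Irrational homogeneous spaces $\SL(N)/H$, with $H$ a finite non-abelian group, come
from the work of Saltman \cite{Sa} and Bogomolov \cite{Bo}. Peyre \cite{Pe}
obtained irrational fields by splitting several Pfister forms with monomial
coefficients. The way in which we produce an unramified class, by forcing two
classes with disjoint ramification to be equal, is due to Colliot-Th\'el\`ene and
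Ojanguren \cite{CO}. For the use of the Witt group in such problems see \cite{Oj}.
These ideas suffice for a product of several orthogonal groups
(Example~\ref{five}), because every factor imposes its own equation.

\medskip

A simple group imposes only {\em one} equation: a single quadratic form has to be
split. The new step is to make this one equation imply many. We use a sum
$$
\varphi_1\perp\varphi_2\perp\dots\perp\varphi_7,
$$
in which each summand is too small to be cancelled by the following ones. By the
Arason--Pfister theorem \cite{AP} the sum is hyperbolic only if every summand is.
To get an unramified class of degree $d$ we need $2d$ auxiliary equations, while
fewer than $d$ degrees are available for them. This is overcome by choosing each of
the first six summands so that it alone implies $d/3$ equations.

The limits of the result are the following. We do not decide whether the orbits
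themselves have birational Darboux coordinates for all groups. We do not decide the
rationality of the reduced phase spaces of Fuchsian systems. The bound on $N$ is
not optimized.

\section{Definitions and notations}

Varieties and groups are defined over $\CC$, and we use the Zariski topology. All
fields contain $\CC$. All valuations are discrete of rank one and trivial on $\CC$.

A {\em homogeneous symplectic manifold} of a connected semisimple group $G$ is a
variety $G/H$ with an invariant algebraic symplectic form. By \cite{Ko} these are
the varieties with $Z^\circ\subset H\subset Z$, where $Z$ is the stabilizer of a
point of $\mathfrak g^*$. The form is the pull-back of the form of the orbit $G/Z$.
{\em Birational Darboux coordinates} on $(X,\omega)$ are algebraically independent
generators $p_i,q_i$ of $\CC(X)$ such that $\omega=\sum dp_i\wedge dq_i$.

An irreducible variety $X$ is {\em retract rational} if the identity map of some
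non-empty open $X_0\subset X$ factors through an open subset of an affine space.

\begin{note}\label{factor}
If $X\times Y$ is rational for some irreducible $Y$, then $X$ is retract rational.
Indeed, let $B\subset X\times Y$ be a non-empty open set isomorphic to an open
subset of an affine space. Choose $y$ such that $X_0=\{x:(x,y)\in B\}$ is not empty.
The identity of $X_0$ factors through $B\cap(X_0\times Y)$.
\end{note}

Let $W(E)$ be the Witt ring of a field $E$, and let $I\subset W(E)$ be the ideal of
even-dimensional forms. An equality of forms written with the sign $=$ is understood
in $W(E)$, unless it is a definition. Thus $\varphi=0$ means that $\varphi$ is
hyperbolic. The $k$-fold Pfister forms are
$$
\pf{a_1,\dots,a_k}=\df{1,a_1}\otimes\dots\otimes\df{1,a_k}\in I^k .
$$
Since $-1$ is a square,
\begin{equation}\label{squares}
2=0,\qquad \pf a^2=0 \qquad\text{in } W(E).
\end{equation}
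A form is {\em split} if it is isometric to $\df{1,\dots,1}$. In even dimension this
means hyperbolic. The function field of the quadric of $\varphi$ is denoted by
$E(\varphi)$.

We use four classical facts. They can be found in Chapters VI, IX and X of \cite{La}.

\begin{itemize}
\item[(AP)] {\em Arason--Pfister.} A non-zero anisotropic form in $I^k$ has dimension
at least $2^k$. In the case of equality it is similar to a $k$-fold Pfister form.

\item[(CP)] {\em Cassels--Pfister.} A Pfister form is anisotropic or hyperbolic. Let
$\varphi$ be anisotropic of dimension at least $3$. If an anisotropic Pfister form
$\pi$ becomes hyperbolic over $E(\varphi)$, then $\varphi$ is similar to a subform
of $\pi$.

\item[(S)] {\em Springer.} Let $E_v$ be the completion of $E$ at a valuation $v$, let
$\kappa$ be the residue field, and let $t$ have odd valuation. Lifting of diagonal
coefficients embeds $W(\kappa)$ as a subring of $W(E_v)$, and
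$$W(E_v)=W(\kappa)\oplus\pf t\,W(\kappa)$$
is a free $W(\kappa)$-module with the basis $1,\pf t$.
\end{itemize}

The coefficient of $\pf t$ is called the {\em residue}. A class in $W(E)$ is
{\em unramified} if its residue is zero at every valuation. This does not depend on
the choices of $t$.

\begin{itemize}
\item[(M)] {\em Milnor.} The map $W(K)\to W(K(t))$ is injective. Its image consists of
the classes with zero residue at every irreducible polynomial.
\end{itemize}

\begin{lemma}\label{rational}
An unramified even-dimensional class over $\CC(t_1,\dots,t_k)$ is zero.
\end{lemma}

\begin{proof}
By (M) an unramified class $w\in W(K(t))$ comes from some $w_0\in W(K)$. A valuation
of $K$ with residue field $\kappa$ has a Gauss extension to $K(t)$, with the same
uniformizer and the residue field $\kappa(t)$. The residue of $w$ is the image of the
residue of $w_0$ under the injection $W(\kappa)\to W(\kappa(t))$. Hence $w_0$ is
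unramified. By induction we arrive at $W(\CC)=\ZZ/2$.
\end{proof}

\section{Splitting varieties}

Fix variables $a_1,\dots,a_m$ and put $A=\{\pm1\}^m$. A {\em monomial form} is a
diagonal form $q=\df{\mu_1,\dots,\mu_n}$ whose coefficients are monomials in these
variables. An $A$-torsor over a field $E$ is the same as a tuple
$$
a\in H^1(E,A)=(E^*/E^{*2})^m .
$$
Substitution of this tuple gives a quadratic form $q(a)$ over $E$.

\begin{definition}
A {\em system} is a finite set of monomial forms $q_1,\dots,q_k$ whose determinants
are squares of monomials. A {\em solution} over $E$ is a tuple $a$ for which all
$q_i(a)$ are split.
\end{definition}

Let $X$ carry an $A$-torsor. Its fiber over a point $P\in X(E)$ is a tuple $a(P)$.

\begin{definition}
A smooth irreducible variety $X$ with an $A$-torsor is a {\em splitting variety} of
a system if, for every field $E$, the tuples $a(P)$, $P\in X(E)$, are exactly the
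solutions over $E$.
\end{definition}

Every monomial is also a character of $A$. So a system of forms of dimensions $n_i$
gives a homomorphism by diagonal matrices
\begin{equation}\label{iota}
A\longrightarrow \SO(n_1)\times\dots\times\SO(n_k).
\end{equation}
We call the system {\em faithful} if it is injective.

Recall that for a closed subgroup $H\subset G$ the fibers of $G\to G/H$ over
$E$-points are exactly the $H$-torsors in
\begin{equation}\label{kernel}
\ker\big(H^1(E,H)\to H^1(E,G)\big),
\end{equation}
see \cite[I.5.4]{Se}.

\begin{proposition}\label{exists}
For a faithful system, $\big(\prod\SO(n_i)\big)/A$ is a splitting variety. Every
system has a splitting variety.
\end{proposition}

\begin{proof}
The twist of $\df{1,\dots,1}$ by $a$ through the $i$-th component of (\ref{iota}) is
$q_i(a)$. A class in $H^1(E,\SO(n_i))$ is trivial exactly when the twisted form is
split. Now (\ref{kernel}) gives the first statement. Any system becomes faithful if
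we add the forms $\df{a_j,a_j}$, and this does not change its solutions.
\end{proof}

\begin{lemma}\label{special}
Let $X$ be a smooth irreducible variety with an $A$-torsor, let $\eta$ be its generic
point, and let $\pi$ be a monomial form. If $\pi(a(\eta))=0$, then $\pi(a(P))=0$ for
all fields $E$ and all $P\in X(E)$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $X$ at the image of $P$, and let $t_1,\dots,t_c$ be a
regular system of parameters. Over $R$ the torsor is given by square roots of units.
Let $K_i$ be the fraction field of $R/(t_1,\dots,t_i)$. The element $t_{i+1}$ defines
a valuation of $K_i$ with the residue field $K_{i+1}$, and the coefficients of $\pi$
are units for it. By (S), if $\pi=0$ over $K_i$, then $\pi=0$ over $K_{i+1}$. Finally
$K_c\subset E$.
\end{proof}

\begin{theorem}\label{criterion}
Suppose that a system and an even-dimensional monomial form $\pi$ have two properties:
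\begin{itemize}
\item[(i)] $\pi(a)$ is unramified for every solution $a$ over every field;
\item[(ii)] $\pi(a)\ne0$ for some solution over some field.
\end{itemize}
Let $X$ be a splitting variety of the system. Then $\pi(a(\eta))$ is a non-zero
unramified class over $\CC(X)$, and $X$ is not retract rational.
\end{theorem}

\begin{proof}
The solution in (ii) comes from a point of $X$. So $\pi(a(\eta))\ne0$ by
Lemma~\ref{special}. This class is unramified by (i).

Suppose that the identity factors as $X_0\to B\to X_0$, where $B$ is open in an
affine space. Pull the torsor back to $B$. The generic point of $B$ gives a point of
$X$, hence a solution, over a purely transcendental field. By (i) and
Lemma~\ref{rational} the form $\pi$ vanishes there. By Lemma~\ref{special} it vanishes
at all points of $B$, in particular at the image of $\eta$. The tuple at that point is
$a(\eta)$, and we have a contradiction.
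\end{proof}

\section{Many equations in one form}

\subsection{Auxiliary equations}

Let $h\ge1$ and $d=2h$. From now on there are $m=2d$ variables
$$
x_1,\dots,x_h,\qquad y_1,\dots,y_h,\qquad z_1,\dots,z_d .
$$
Put
$$
\alpha=\pf{x_1,\dots,x_h},\qquad \beta=\pf{y_1,\dots,y_h},\qquad
\gamma=\pf{z_1,\dots,z_d}.
$$
Both $\alpha\beta$ and $\gamma$ are $d$-fold Pfister forms. We use the same letters for
the values of the variables and of the forms in a field.

\begin{proposition}\label{unramified}
Suppose that in $W(E)$
\begin{equation}\label{aux}
\alpha\pf{z_j}=0,\qquad \beta\pf{z_j}=0\quad(j=1,\dots,d),\qquad \alpha\beta=\gamma .
\end{equation}
Then $\gamma$ is unramified.
\end{proposition}

\begin{proof}
Let $v$ be a valuation of $E$. If all $v(z_j)$ are even, the coefficients of $\gamma$
are units up to squares, and the residue is zero.

Otherwise some $t=z_j$ has odd valuation. By (S) and (\ref{squares}), the annihilator
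of $\pf t$ in $W(E_v)$ is $\pf tW(\kappa)$. It contains $\alpha$ and $\beta$, and its
square is zero. Hence $\gamma=\alpha\beta=0$ over $E_v$.
\end{proof}

Consider two {\em test tuples}. In the first one all $z_j$ equal $1$, and the $x_i,y_i$
are independent variables. In the second one all $x_i,y_i$ equal $1$, and the $z_j$ are
independent variables. By (S), $\alpha\beta\neq0$ for the first tuple and $\gamma\neq0$
for the second one.

\begin{proposition}\label{nonzero}
If both test tuples are solutions of a system, then over some field this system has a
solution with $\alpha\beta=\gamma\ne0$.
\end{proposition}

\begin{proof}
Let $E_0$ be the function field of a splitting variety of the system. The generic point
gives a solution over $E_0$, and it remains a solution over all extensions. Both test
tuples come from points of the variety. By Lemma~\ref{special} and (CP), the forms
$\alpha\beta$ and $\gamma$ are anisotropic over $E_0$.

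We now use generic splitting, as in \cite{Kn}. Among the extensions $E\supset E_0$ over
which these two forms stay anisotropic, choose one for which the anisotropic part $\rho$
of $\alpha\beta\perp\gamma$ has the least dimension. Suppose that $\dim\rho>2^d$. Then
both forms stay anisotropic over $E(\rho)$ by (CP), while $\rho$ becomes isotropic. This
contradicts the choice of $E$, so $\dim\rho\le2^d$.

If $\rho=0$ we are done. Otherwise $\dim\rho=2^d$ by (AP), and $\rho\simeq\df c\tau$ for
an anisotropic $d$-fold Pfister form $\tau$. Over $E(\tau)$ we have $\alpha\beta=\gamma$.
Suppose that $\gamma$ vanishes there. By (CP), $\gamma\simeq\df{c'}\tau$ over $E$.
Therefore
$$
\alpha\beta=\rho+\gamma=\df{c,c'}\tau\in I^{d+1}.
$$
This contradicts (AP), because $\alpha\beta$ is anisotropic over $E$ and has dimension
$2^d$. So $E(\tau)$ is the required field.
\end{proof}

\subsection{The form $q$}

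Fix an integer $\ell\ge7$ and put
$$
r=12\ell,\qquad h=18\ell=6\ell+r,\qquad d=36\ell=3r .
$$
Note that $r<2^\ell$. Define seven monomial forms:
\begin{align*}
\varphi_k&=\pf{x_1,\dots,x_{k\ell}}\otimes
\mathop{\perp}\limits_{i=1}^{r}\pf{x_{6\ell+i},\,z_{(k-1)r+i}}, && k=1,2,3,\\
\varphi_k&=\pf{y_1,\dots,y_{k\ell}}\otimes
\mathop{\perp}\limits_{i=1}^{r}\pf{y_{6\ell+i},\,z_{(k-4)r+i}}, && k=4,5,6,\\
\varphi_7&=\alpha\beta\perp\gamma .
\end{align*}
Let
\begin{equation}\label{q}
q=\varphi_1\perp\dots\perp\varphi_7 .
\end{equation}
Its dimension is the even number
\begin{equation}\label{n}
n=2^{d+1}+4r\,(2^\ell+2^{2\ell}+\dots+2^{6\ell})<2^{d+2}.
\end{equation}
The form $q$ is a sum of Pfister forms, each in at least three distinct variables, so
its determinant is a square. The number $1$ and every variable occur among the
coefficients of $\varphi_7$. Hence the single form $q$ is a faithful system.

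\begin{theorem}\label{packing}
Every solution of $q$ satisfies the equations (\ref{aux}). There is a solution of $q$
with $\gamma\ne0$. Consequently no splitting variety of $q$ is retract rational.
\end{theorem}

\begin{proof}
For any values of the variables we have
$$
\varphi_k\in I^{k\ell+2}\quad(k\le7),\qquad
\dim\varphi_k=r\,2^{k\ell+2}<2^{(k+1)\ell+2}\quad(k\le6).
$$
Let $q=0$, let $k\le6$, and suppose that $\varphi_1=\dots=\varphi_{k-1}=0$ is already
proved. Then
$$
\varphi_k=\varphi_{k+1}+\dots+\varphi_7\in I^{(k+1)\ell+2},
$$
and (AP) gives $\varphi_k=0$. Thus $\varphi_1,\dots,\varphi_6$ vanish. It follows that
$\varphi_7=0$, that is, $\alpha\beta=\gamma$.

Fix $k\in\{1,2,3\}$ and $1\le i\le r$. Multiply the equality $\varphi_k=0$ by
$$
\prod_{k\ell<j\le h,\ \ j\ne6\ell+i}\pf{x_j}.
$$
Each summand with a number $i'\ne i$ acquires the factor $\pf{x_{6\ell+i'}}^2=0$. The
remaining summand gives
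$$
\alpha\pf{z_{(k-1)r+i}}=0 .
$$
The index $(k-1)r+i$ takes all values from $1$ to $d$. In the same way
$\varphi_4,\varphi_5,\varphi_6$ give $\beta\pf{z_j}=0$ for all $j$. This proves (\ref{aux}).

Every summand of $\varphi_1,\dots,\varphi_6$ has a factor $\pf{z_j}$, and also a factor
$\pf{x_i}$ or $\pf{y_i}$. Since $\pf1=0$, both test tuples solve the system
$\varphi_1,\dots,\varphi_6$. By Proposition~\ref{nonzero} this system has a solution with
$\varphi_7=0$ and $\gamma\ne0$. It is a solution of $q$.

The last statement follows from Proposition~\ref{unramified} and Theorem~\ref{criterion}
with $\pi=\gamma$.
\end{proof}

\section{Matrix representation}

\subsection{Coverings of nilpotent orbits}

\begin{proposition}\label{cover}
Let $q_1,\dots,q_k$ be a faithful system of forms of dimensions $n_i\ge2$. Let
$N_i\ge n_i^2$ and $N_i\equiv n_i \pmod 2$. Then the system has a splitting variety $X$
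that is a homogeneous symplectic manifold of $G=\prod\SO(N_i)$. It is included in a
sequence
\begin{equation}\label{tower}
G/U\longrightarrow X\longrightarrow\cO,
\end{equation}
where $U$ is unipotent, $\cO$ is a nilpotent orbit, and both arrows are unramified
Galois coverings whose groups are elementary abelian $2$-groups.
\end{proposition}

\begin{proof}
We write the proof for one form $\df{\mu_1,\dots,\mu_n}$. For several forms one takes
the products of the groups $G$, $U$, $D$ defined below.

Represent $N$ as a sum of $n$ distinct odd numbers: take $1,3,\dots,2n-1$ and increase
the last one by $N-n^2$. Let $V_1,\dots,V_n$ be the irreducible $\SL(2)$-modules of these
dimensions. Each $V_j$ has an invariant non-degenerate symmetric form $b_j$. Put
$$
V=V_1\perp\dots\perp V_n,\qquad G=\SO(V).
$$
Let $e\in\mathfrak{so}(V)\simeq\mathfrak{so}(V)^*$ be the image of a non-zero nilpotent
element of $\mathfrak{sl}(2)$, and let $\cO$ be its orbit.

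The stabilizer of $e$ is $U\rtimes D$, where $U$ is connected unipotent and $D$ is the
centralizer of $\SL(2)$ in $G$, see \cite[Chapters 3 and 6]{CM}. The modules $V_j$ are
pairwise non-isomorphic and have odd dimensions. By Schur's lemma
$$
D=\{\operatorname{diag}(\varepsilon_1\operatorname{I}_{V_1},\dots,
\varepsilon_n\operatorname{I}_{V_n}):\ \varepsilon_j=\pm1,\ \
\varepsilon_1\cdots\varepsilon_n=1\}.
$$
The characters $\mu_j$ embed $A$ in $D$. Put
$$
H=U\rtimes A,\qquad X=G/H .
$$
We get (\ref{tower}) with the Galois groups $A$ and $D/A$. The pull-back of the form of
$\cO$ is an invariant symplectic form on $X$.

Equip $X$ with the $A$-torsor $G/U$. In characteristic zero all twisted forms of $U$
have trivial $H^1$. Hence $H^1(E,H)\to H^1(E,A)$ is a bijection, and its inverse is
induced by the inclusion $A\subset H$. By (\ref{kernel}), a tuple $a$ comes from $X(E)$
exactly when its image in $H^1(E,G)$ is trivial. This means that the form
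$$
\df{\mu_1(a)}b_1\perp\dots\perp\df{\mu_n(a)}b_n
$$
is split. Each $b_j$ is an odd-dimensional form over $\CC$, so $b_j=\df1$ in the Witt
ring. Therefore this form is split exactly when $\df{\mu_1(a),\dots,\mu_n(a)}$ is.
\end{proof}

\begin{note}
Both ends of (\ref{tower}) are rational. For $\cO$ this is the theorem of \cite{Po}. For
$G/U$, include $U$ in a maximal unipotent subgroup $U_+$. The big Bruhat cell gives an
open subset $U_-\times T\times(U_+/U)$, and $U_+/U$ is an affine space.
\end{note}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $\ell\ge7$, $d=36\ell$ and $A=\{\pm1\}^{2d}$.
\begin{itemize}
\item[(a)] For every $N\ge4^{d+2}$ the group $\SO(N,\CC)$ has a homogeneous symplectic
manifold $X$ that is not retract rational. It is a finite unramified abelian covering
of a nilpotent coadjoint orbit.

\item[(b)] For every $N\ge2^{d+2}$ there is an embedding $A\subset\SO(N,\CC)$, which
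lifts to $\Spin(N,\CC)$, such that none of the varieties
$$
\Spin(N)/A,\qquad \SO(N)/A,\qquad \mathcal F/A,\qquad \cO_{\rm rs}/A
$$
is retract rational. Here $\mathcal F$ is the variety of Borel subgroups and
$\cO_{\rm rs}$ is any regular semisimple coadjoint orbit.
\end{itemize}
The function field $F$ of each of these varieties has non-zero unramified cohomology
$H^d_{\rm nr}(F/\CC,\ZZ/2)$.
\end{theorem}

\begin{proof}
Let $q$ be the form (\ref{q}). Adding summands $\df1$ to $q$ does not change its
solutions.

(a) By (\ref{n}) we have $N\ge(n+1)^2$. Apply Proposition~\ref{cover} to $q$ if $N$ is
even, and to $q\perp\df1$ if $N$ is odd. We get a splitting variety $X$ of $q$. It is not
retract rational by Theorem~\ref{packing}.

(b) Let $q_N=q\perp\df{1,\dots,1}$ have dimension $N$, and embed $A$ in $G=\SO(N)$ by
(\ref{iota}). It is enough to show that each of the four varieties has an open subset that
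is a splitting variety of $q$. For $G/A$ this is Proposition~\ref{exists}.

A Pfister form in $k\ge3$ distinct variables corresponds to the regular representation of
a quotient of $A$ of order $2^k$. In it the eigenvalue $-1$ of any element has multiplicity
$0$ or $2^{k-1}$. So for every element of $A$ the multiplicity of $-1$ in $\CC^N$ is
divisible by $4$. The preimages of such an element in $\Spin(N)$ have square $1$. Hence the
preimage of $A$ is elementary abelian, and $A$ lifts. The spinor norm of a split form is
surjective, so $H^1(E,\Spin(N))\to H^1(E,G)$ has trivial kernel. By (\ref{kernel}),
$\Spin(N)/A$ is a splitting variety of $q$.

Let $Y$ be $\mathcal F$ or $\cO_{\rm rs}$. One coefficient of $q$ is $1$, so $A$ meets the
center of $G$ trivially. Therefore $A$ acts freely on a dense open set $Y_0\subset Y$. A
tuple $a$ comes from an $E$-point of $Y_0/A$ exactly when the twist of $Y_0$ by $a$ has an
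$E$-point.

If $a$ is a solution, it is trivial in $H^1(E,G)$. The twist of $Y$ is then isomorphic to
$Y_E$, where $E$-points are dense. Conversely, suppose that the twist of $Y$ has an
$E$-point. There is a $G$-equivariant map $Y\to\mathcal F$, so $\SO(q_N(a))$ has a Borel
subgroup over $E$. The anisotropic part of $q_N(a)$ then has dimension at most $2$, and its
determinant is a square. Hence $q_N(a)$ is split. So $Y_0/A$ is a splitting variety of $q$.

It remains to prove the last statement. A Pfister form $\pf{z_1,\dots,z_d}$ is hyperbolic
if and only if the symbol $(z_1)\cup\dots\cup(z_d)$ vanishes in Galois cohomology modulo
$2$, see \cite{OVV}. At the generic point $\gamma\ne0$ by Theorem~\ref{criterion}, so the
symbol is not zero. The proof of Proposition~\ref{unramified} shows that at each valuation
either all $v(z_j)$ are even or $\gamma$ vanishes over the completion. In both cases the
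residue of the symbol is zero.
\end{proof}

\begin{corollary}
Let $X$ be the manifold of Theorem~\ref{main}(a). It has no birational Darboux coordinates.
Neither has $X\times Y$ for any irreducible symplectic manifold $Y$.
\end{corollary}

\begin{proof}
By Note~\ref{factor} none of these varieties is rational.
\end{proof}

\begin{corollary}
The homogeneous symplectic manifolds of the simple groups $\SO(N,\CC)$ form infinitely many
stable birational classes.
\end{corollary}

\begin{proof}
Unramified cohomology is a stable birational invariant \cite{CO}. It vanishes in the degrees
greater than the dimension of the variety. The degree $d$ in Theorem~\ref{main} is
arbitrarily large.
\end{proof}

\subsection{Linear and symplectic groups}

The other classical series do not give such examples.

\begin{theorem}\label{positive}
Let $G$ be a product of groups $\SL(N_i,\CC)$ and $\Sp(2N_j,\CC)$. Then every homogeneous
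symplectic manifold of $G$ is stably rational.
\end{theorem}

\begin{proof}
The manifold is $G/H$, where $Z^\circ\subset H\subset Z$ and $Z$ is the stabilizer of a point
of $\mathfrak g^*\simeq\mathfrak g$. Take a Levi decomposition $Z=U\rtimes R_0$. Then
$H=U\rtimes R$ with $R_0^\circ\subset R\subset R_0$. The generic fiber of $G/R\to G/H$ is a
torsor under a twisted form of $U$, so it is an affine space. It is enough to consider $G/R$.

The group $R_0$ is known from the Jordan decomposition and \cite[Theorem 6.1.3]{CM}. A
symplectic factor of $G$ contributes a product of general linear, symplectic and orthogonal
groups. A special linear factor contributes the subgroup of a product of general linear groups
on which a monomial in the determinants equals $1$. So
$$
R_1\subset R\subset\prod\GL(r_i)\times\prod\Sp(2s_j)\times\prod\Ort(t_k)\subset\Gamma,
$$
where
\begin{align*}
R_1&=\prod\SL(r_i)\times\prod\Sp(2s_j)\times\prod\SO(t_k),\\
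\Gamma&=\prod\GL(r_i)\times\prod\Sp(2s_j)\times\prod\GL(t_k).
\end{align*}
The determinants of the general linear factors map $\Gamma$ onto a torus $T$, and they embed
$S=R/R_1$ in $T$.

The variety $\GL(t)/\SO(t)$ consists of the pairs $(B,\delta)$, where $B$ is a symmetric matrix
and $\delta^2=\det B\ne0$. The group $\Ort(t)/\SO(t)$ changes the sign of $\delta$ and fixes
$B$. The equation is linear in $B_{11}$, so $\delta$ and the other independent entries of $B$
are birational coordinates. Hence $\Gamma/R_1$ is $S$-equivariantly birational to the product
of $T$ and an affine space with the trivial action. Since $T/S$ is a torus, $\Gamma/R$ is
rational.

The variety $(G\times\Gamma)/R$ is a $\Gamma$-torsor over $G/R$ and a $G$-torsor over
$\Gamma/R$. The groups $G$ and $\Gamma$ are rational, and all their torsors over fields are
trivial. Therefore $G/R$ is stably birational to $\Gamma/R$.
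\end{proof}

\section{Examples}

\begin{example}
Let $\ell=7$. Then $r=84$, $h=126$, $d=252$ and $A=\{\pm1\}^{504}$. The summands of $q$ lie in
$$
I^9,\quad I^{16},\quad I^{23},\quad I^{30},\quad I^{37},\quad I^{44},\quad I^{252}.
$$
The single equation $q=0$ implies all $505$ equations (\ref{aux}). The quotient $\Spin(N)/A$ is
not retract rational for $N\ge2^{254}$. For $N\ge2^{508}$ we get the covering announced in the
Introduction.
\end{example}

\begin{example}\label{five}
If the group is allowed to have several simple factors, a much smaller example exists. It is a
construction of the type of \cite{Sa,Pe}, placed on a nilpotent orbit by
Proposition~\ref{cover}.

Let $h=1$, so that the variables are $x,y,z_1,z_2$. The form $\df{a,b,ab}$ is split exactly when
$\pf{a,b}=0$, that is, when the quaternion algebra $(a,b)$ is split. Take the system of five such
forms with
$$
(a,b)=(x,z_1),\ \ (x,z_2),\ \ (y,z_1),\ \ (y,z_2),\ \ (xz_1,yz_2).
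$$
If the first four algebras are split, the Brauer class of the fifth is $(x,y)+(z_1,z_2)$. So the
solutions of the system are exactly the solutions of (\ref{aux}). The test tuples solve the first
four equations. By Propositions~\ref{unramified} and~\ref{nonzero}, Theorem~\ref{criterion}
applies.

Let $\cO$ be the $28$-dimensional nilpotent orbit of $\SO(9)$ with Jordan blocks $5,3,1$.
Proposition~\ref{cover} gives an unramified covering of $\cO^5$ of degree $2^{10}/2^4=64$. It is a
homogeneous symplectic manifold of $\SO(9)^5$ of dimension $140$, and it is not retract rational.
\end{example}

\end{document}
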